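\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Chimera States for General Coupling Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of identical phase oscillators can divide into a locked part and a
drifting part. The theory of these chimera states has relied on special
coupling kernels, formal expansions, and numerical continuation. Here we prove
that they exist, at all phase lags slightly below $\pi/2$, for every bounded,
non-negative kernel that is nonincreasing with distance and not constant. The
coupling range is arbitrary, and the chimeras always branch off a spatially
modulated drift state. For an explicit class of broad kernels we follow the
branch through every value of the drifting fraction, until it ends on the
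in-phase state.
\end{abstract}

\maketitle

A naturalist who meets a strange animal soon asks about its habitat. Can the
creature live almost anywhere, or only in the few places where someone happened
to look?

We ask this question of the chimera state, in which some members of an array of
identical oscillators lock together while the rest drift \cite{kb,review}.
Kuramoto and Battogtokh \cite{kb} found it on a ring with an exponential
coupling kernel. Abrams and Strogatz \cite{as04,as06} changed the kernel to a
cosine, which reduced the problem to four real equations. By numerical
continuation and an expansion about global coupling, they found one branch of
chimeras issuing from a modulated drift state and another issuing from the
in-phase state, the two meeting at a fold. Chimeras have since been simulated
with many other kernels \cite{wo,mai,xie}. To our knowledge, however, there has
been no proof that a general kernel supports one.

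In this Letter we show that among bounded kernels that do not increase with
distance, only the constant one fails to do so. We then construct the entire
branch, from modulated drift to synchrony, for a class of broad kernels that
need not be finite Fourier series. Finally, for the cosine kernel, we show that
the second chimera exists whenever the kernel is positive and not constant.

The model is the continuum ring
\begin{equation}\label{model}
 \frac{\partial\phi}{\partial t}=\omega-\int_{-\pi}^{\pi}G(x-y)
 \sin[\phi(x,t)-\phi(y,t)+\alpha]\,dy .
\end{equation}
Throughout, $G$ is $2\pi$-periodic, even, bounded, non-negative, nonincreasing
on $[0,\pi]$, and of unit integral. Jumps are allowed. Put
$\beta=\frac\pi2-\alpha$, and suppose that the local order parameter
$R(x)e^{i\Theta(x)}$ is stationary in a frame rotating at frequency
$\omega-\Delta$, with $\Delta>0$. In terms of $w=Re^{i\Theta}/\Delta$ and
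$\mu=\Delta e^{-i\beta}$, the self-consistency equation of Ref.~\cite{kb} takes
the form used by Omel'chenko \cite{om13,om18},
\begin{equation}\label{sc}
 \mu w=G*z,\qquad z=\frac{w}{1+\sqrt{1-|w|^2}} .
\end{equation}
Here $*$ is convolution on the ring, and the square root of a negative number
has positive imaginary part. Oscillators drift where $|w|<1$ and sit at their
stable locked phase where $|w|>1$.

A \emph{chimera} is thus a continuous solution with $\min|w|<1<\max|w|$. We call
it \emph{classical} if $w$ is even and $\re w>0$ everywhere, which excludes
twisted and antiphase patterns. A \emph{threshold state} is an even, positive
solution with $\beta=0$, $w(0)=1$, and $w'<0$ on $(0,\pi)$. It is a modulated
drift state whose first oscillator is about to lock.

Three earlier studies come closest to ours. Abrams and Strogatz \cite{as06}
found the threshold state of the cosine kernel exactly. Smirnov, Osipov, and
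Pikovsky \cite{sop} reduced Eq.~\eqref{sc} to an ordinary differential equation
for the periodized exponential kernel, integrated it at $\beta=0$, and found
perturbatively that the locked region grows like $\sqrt\beta$. For general
piecewise smooth kernels, Omel'chenko \cite{om13} analyzed local bifurcations of
the solutions and described their spectra. But a local bifurcation from
incoherence or uniform drift yields only states in which everyone still drifts.
The branch must be followed a finite distance before anyone locks, and there the
nonlinearity in \eqref{sc} ceases to be differentiable. Our main result
overcomes both difficulties. We write $P\asymp Q$ when $P/Q$ lies between two
positive constants.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose $G$ is not constant on
$(0,\pi)$. Then there is a $\beta_0>0$ such that a classical chimera exists for
every $0<\beta\le\beta_0$. These chimeras lie in a compact connected set of
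solutions that consists of threshold states at $\beta=0$ and classical chimeras
at $\beta>0$. If $G$ is also $C^2$ on one-sided neighborhoods of $0$ and $\pi$,
then for small $\beta$ the coherence $R$ decreases strictly on $[0,\pi]$, and
the locked oscillators fill a single arc $|x|\le\ell$ with
$\ell\asymp\sqrt\beta$.}\medskip

The hypothesis is necessary, since a constant kernel makes $G*z$ constant. All
the conclusions apply to cosine, exponential, Gaussian, and top-hat kernels, of
any width.

We begin with some facts about Eq.~\eqref{sc}. Write $w=\rho e^{i\Theta}$ and
$z=re^{i\gamma}$, with $\gamma=\Theta-\psi$. Where $\rho\ge1$ we have $r=1$ and
$\cos\psi=1/\rho$, so that $\psi^2\le2\log\rho$. Where $\rho\le1$ we have
$\psi=0$ and $r=h(\rho)=\rho/(1+\sqrt{1-\rho^2})$. The function $h$ is
increasing and convex, with $h\ge\rho/2$ and $\rho h'/h=(1-\rho^2)^{-1/2}$. In
both cases $\bar wz^2-2z+w=0$, or $(z-1)^2=(1-\bar w)z^2+1-w$. This identity and
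the convexity of $h$ give
\begin{equation}\label{holder}
 |z-1|^2\le2|w-1|,\qquad
 h(u)-h(v)\le\sqrt{2(u-v)}\quad(0\le v\le u\le1).
\end{equation}
Next, multiply \eqref{sc} by $\bar z$ and integrate. The right side is real
because $G$ is even, and therefore an even solution satisfies
\begin{equation}\label{beta}
 \tan\beta=\frac{\int_0^\pi\re\sqrt{\rho^2-1}\,dx}
 {\int_0^\pi\bigl(1-\re\sqrt{1-\rho^2}\,\bigr)dx}.
\end{equation}
(For the exponential kernel this is the periodicity condition of
Ref.~\cite{sop}.) The solutions we construct have $\re\mu>0$, so $\beta>0$ if
$\max\rho>1$ and $\beta=0$ otherwise.

The kernel enters through the finite, nonzero measure $\nu=-dG$ on $(0,\pi)$,
whose mass we denote by $|\nu|$. Up to a constant, $G$ is a superposition of top
hats of radius $s$ with weight $\nu(ds)$. Hence for even continuous $z$, the
function $Z=G*z$ is $C^1$, and
\begin{equation}\label{deriv}
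 -Z'(x)=\int[z(x-s)-z(x+s)]\,\nu(ds).
\end{equation}
For $0\le x\le\pi$, the bracket is the drop in $z$ across the interval
\[
 I(x,s)=\bigl(|x-s|,\ \pi-|\pi-x-s|\bigr).
\]
This interval has length $2\min(\hat x,\hat s)$, where $\hat x=\min(x,\pi-x)$.
The relation $y\in I(x,s)$ says that $x,y,s$ are the sides of a spherical
triangle, so it is symmetric in all three. For absolutely continuous $z$ it
follows that
\begin{equation}\label{K}
 Z'(x)=\int_0^\pi K(x,y)z'(y)\,dy,\qquad K(x,y)=\nu(I(x,y))\ge0 .
\end{equation}
This applies whenever $w$ is $C^1$ and $\rho$ is positive and monotone on
$[0,\pi]$. The kernel $K$ is symmetric, and
\begin{equation}\label{sine}
 \int_0^\pi K(x,y)\sin x\,dx=2\sin y\int\sin s\,\nu(ds).
\end{equation}

Our unknown will be the logarithmic derivative $f=p+iq=-w'/w$, a continuous
function on $[0,\pi]$ with the supremum norm. Given $f$ and a normalization, we
recover the even function $w$, then $z$ and $Z$, and finally
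\[
 F=-Z'/Z .
\]
Equation \eqref{sc} holds for some $\mu\ne0$ exactly when $F=f$.

To solve this equation we use the continuation theorem of Leray, Schauder, and
Browder \cite{browder}. Let $X$ be a nonempty closed convex subset of a Banach
space, $J$ a compact interval, and $T:J\times X\to X$ a continuous map with
relatively compact range. Then the pairs $(\sigma,f)$ with $T(\sigma,f)=f$
include a compact connected set that projects onto $J$. Seeking nonconstant
fixed points among even, decreasing functions is a classical device \cite{bbb}.
The trouble here is that $F$ need not preserve monotonicity once the phases
vary. So we impose cutoffs, and afterwards show that they are inactive.

For Theorem 1, normalize $w$ by $w(0)>0$ and $\max\rho=1+\sigma$. Since $G$ is
positive near the origin, some convolution power $G^{*n}$, $n\ge2$, is positive
everywhere. Set
\[
 m=2^{-n}\min G^{*n}/\|G\|,\qquad L=2|\nu|/m,
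\]
and for $0\le\eta\le\frac1{10}$ define
\[
 X_\eta=\Bigl\{f:\ -\eta\le p\le L,\quad |q|\le\eta,\quad
 \int_0^\pi p\sin x\,dx\ge\epsilon\Bigr\},
\]
where $\epsilon>0$ will be chosen shortly. For $0\le\sigma\le\frac1{10}$, the
resulting functions $w$ are uniformly Lipschitz and bounded away from zero, and
$|\gamma|\le\frac\pi{10}+\arccos\frac{10}{11}<1$. Thus $\re Z$ has a positive
lower bound. By \eqref{deriv} and the Arzel\`a--Ascoli theorem, $F$ is uniformly
continuous in $(\sigma,f)$ and has relatively compact range. The map with
cutoffs is
\[
 T=\max\{-\eta,\min(\re F,L)\}+i\lambda\im F,
\]
where $\lambda$ is the largest number in $[0,1]$ with
$\lambda\|\im F\|\le\eta$.

The first task is to show that $T$ maps $X_\eta$ into itself. Here the
singularity of the square root helps, because it repels $w$ from the constant
solution. Take $\sigma=\eta=0$, so that $f=p\ge0$ and $w(0)=1$, and let
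$P=\int_0^\pi p\sin x\,dx$. In this paragraph $c$ and $C$ are positive
constants depending only on $G$. We have $\int_0^\pi p\le2L\delta+P/\sin\delta$,
and the choice $\delta=\sqrt{P/2L}$ gives $1-w^2\le2\int_0^\pi p\le C\sqrt P$.
Where $w<1$, therefore,
\[
 -z'=\frac{zp}{\sqrt{1-w^2}}\ge cP^{-1/4}p ,
\]
while $z'=p=0$ almost everywhere on the set $w=1$. Since $0\le F\le C$ and
$Z\le1$, we also have $T\ge cF\ge-cZ'$. Equations \eqref{K} and \eqref{sine} now
yield $\int_0^\pi T\sin x\,dx\ge cP^{3/4}\ge c\epsilon^{3/4}$. Fix $\epsilon<2L$
so small that this is at least $2\epsilon$. Any $f\in X_\eta$ lies within
$2\eta$ of $\max(p,0)\in X_0$. By uniform continuity, $T$ preserves $X_\eta$ for
all sufficiently small $\sigma$ and $\eta$.

Second, every fixed point with $\sigma=\eta=0$ is a threshold state. Indeed,
$p=\min(F,L)\le F$ implies $w\ge Z/Z(0)\ge Z$. Integrating over the ring,
$\int w\ge\int z/Z(0)\ge1/\|G\|$. Using $Z\ge\frac12G*w$ and $w\ge Z$
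alternately, we find
\[
 Z\ge2^{-n}G^{*n}*w\ge m .
\]
Thus $0\le F\le|\nu|/m=L/2$, and so $p=F$. To see that $p$ is positive, fix
$s\in(0,\pi)$ in the support of $\nu$ and suppose $p(x)=0$ at some
$x\in(0,\pi)$. The bracket in \eqref{deriv} is continuous and non-negative, so
it vanishes at $s$. Hence $z$ is constant and $p=0$ on $I(x,s)$. Pick $y$ in
that interval and repeat the argument: $p=0$ on $I(y,s)$, which is a
neighborhood of $x$. The zero set of $p$ is therefore open and closed in
$(0,\pi)$. It is empty because $P\ge\epsilon$.

Third, no new fixed points appear at $\sigma=0$ when $\eta$ is small and
positive. Consider the phase. At a fixed point,
$\gamma=\Theta=\lambda[\Xi-\Xi(0)]$, where $\Xi=\arg Z$. Since $Z$ is an average
of $z$, the range of $\Xi$ lies within that of $\Theta$. If $\Theta$ were not
constant, this would force $\lambda=1$ and $\Xi=\Theta$, whence
\[
 \int_{-\pi}^\pi G(x-y)r(y)\sin[\Theta(y)-\Theta(x)]\,dy=0 .
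\]
At a maximum $x$ of $\Theta$ the integrand has one sign, so $\Theta$ is maximal
near $x$, and hence everywhere. This contradiction shows that $q=0$.

It remains to exclude negative values of $p$. Suppose there were fixed points
$p_j$ with $\eta_j\to0$ and $n_j=-\min p_j>0$. By compactness, a subsequence
converges uniformly to a fixed point with $\eta=0$, that is, to a threshold
state. Then $Z_j\ge m/2$ for large $j$, and $z_j$ converges in $C^1$ on compact
subsets of $(0,\pi)$. Choose $\delta_0$ with
$\nu_0=\nu\{\hat s\ge2\delta_0\}>0$, and $c>0$ such that $-z_j'\ge c$ on
$[\delta_0,\pi-\delta_0]$ for large $j$. Given $0<\delta<\delta_0$, we also have
$p_j>0$ on $[\delta,\pi-\delta]$ for large $j$. So the minimum of $p_j$ occurs
at a point with $\hat x\le\delta$.

At that point the bracket in \eqref{deriv} is non-negative for
$\hat s\ge2\delta$, and at least $2c\hat x$ for $\hat s\ge2\delta_0$. For the
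remaining $s$, the function $w_j$ rises by at most $2\hat xn_j$ across $I(x,s)$,
so by \eqref{holder} the bracket is at least $-2\sqrt{\hat xn_j}$. With
$\nu_\delta=\nu\{\hat s<2\delta\}$, we obtain
\begin{equation}\label{isolate}
 -Z_j'(x)\ge2c\nu_0\hat x-2\nu_\delta\sqrt{\hat xn_j}
 \ge-\frac{\nu_\delta^2}{2c\nu_0}\,n_j .
\end{equation}
Since $p_j\ge F_j$ wherever $p_j<0$, this gives
$n_j\le\nu_\delta^2n_j/(c\nu_0m)$. But $\nu_\delta\to0$ as $\delta\to0$, because
$\nu$ is a finite measure on the open interval. We have a contradiction. For
small $\eta$, then, every fixed point at $\sigma=0$ lies in $X_0$ and is one of
the threshold states found above.

Now fix such an $\eta>0$. At $\sigma=0$ every fixed point has $0\le F\le L/2$,
which is strictly inside all the cutoffs, and $w(\pi)\le e^{-\epsilon}$. By
compactness there is a $\sigma_0>0$ such that, for $0\le\sigma\le\sigma_0$,
every fixed point has inactive cutoffs and $\rho(\pi)<1$. Each one solves
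\eqref{sc}, and is a classical chimera if $\sigma>0$. The continuation theorem
supplies a compact connected set of them covering $[0,\sigma_0]$. On this set
$\beta$ is continuous, and by \eqref{beta} it is zero at $\sigma=0$ and positive
elsewhere. Hence it takes every value in some interval $[0,\beta_0]$.

To find the shape of these chimeras, suppose $G$ is $C^2$ on $[0,2\delta]$ and
$[\pi-2\delta,\pi]$. The part of \eqref{deriv} with $\hat s<2\delta$ is the
convolution of $z$ with an odd function of bounded variation. It therefore has
Lipschitz constant at most $C\|z\|$, and it vanishes at $x=0,\pi$. In the
remaining part, $I(x,s)\subset[\delta,\pi-\delta]$ if $\hat x\le\delta$, while
the bracket is at most $2\|z\|\hat x/\delta$ in modulus otherwise. Thus, for any
even continuous $z$ that is $C^1$ on $[\delta,\pi-\delta]$,
\begin{equation}\label{ends}
 |Z'(x)|\le C\hat x\Bigl(\|z\|+\max_{[\delta,\pi-\delta]}|z'|\Bigr).
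\end{equation}
Any sequence of our chimeras with $\beta\to0$ has a subsequence that converges
to a threshold state, and $z\to z_0$ in the norm on the right of \eqref{ends}.
The limit satisfies $-Z_0'\asymp\hat x$. The upper bound is \eqref{ends}. The
lower bound follows near the ends from the first inequality in \eqref{isolate}
with $n_j=0$, and elsewhere from positivity. Applying \eqref{ends} to $z-z_0$
gives $p\asymp\hat x$ along the tail of the subsequence. Since the sequence was
arbitrary, $p\asymp\hat x$ uniformly for small $\beta$. So $\rho$ decreases
strictly and equals one at a single point $\ell$, which tends to zero with
$\beta$. On $[0,\ell)$ we have $\rho^2-1\asymp\ell^2-x^2$, and \eqref{beta}
gives $\beta\asymp\ell^2$. This completes the proof of Theorem 1.

Chimeras with many heads, familiar from simulations \cite{mai}, follow by
folding the ring. If $w(x)$ solves \eqref{sc} for the kernel
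$G_n(x)=\frac1n\sum_{j=0}^{n-1}G((x+2\pi j)/n)$, then $w(nx)$ solves it for $G$.
The kernel of Ref.~\cite{kb}, $G\propto e^{-\kappa|x|}$ on $[-\pi,\pi]$, has a
periodic extension that is strictly convex on $[0,2\pi]$. Then $G_n$ is strictly
convex there too, and being symmetric about $\pi$, it decreases on $[0,\pi]$.
Hence for every $\kappa>0$ and every $n$, the original model has a chimera with
exactly $n$ locked arcs at all sufficiently small $\beta>0$.

Where does the branch go after its birth? We can follow it to the end when the
kernel is broad. For continuous $G$ we have $K(x,y)=G(x-y)-G(x+y)$. Assume that
for some $a,b>0$,
\begin{equation}\label{broad}
 a\sin x\sin y\le\pi K(x,y)\le b\sin y\quad\text{on }[0,\pi]^2,
 \qquad 10b^2\le a .
\end{equation}
These conditions imply $a\le b\le\frac1{10}$, and by symmetry
$\pi K\le b\sin x$ as well. For the cosine kernel $G=(1+A\cos x)/2\pi$ we may
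take $a=b=A\le\frac1{10}$. More generally, if
$A_1\sin x\le-2\pi G'\le A_2$, the bounds on $K$ hold with $a=A_1$ and
$b=\pi A_2/2$. This covers the exponential kernel for small $\kappa$.

\medskip\noindent\textbf{Theorem 2.} \emph{Under \eqref{broad}, a compact
connected set of solutions joins a threshold state to the in-phase state
$w\equiv1$, $\beta=0$. For every $0<\ell<\pi$ it contains a classical chimera
locked exactly on $|x|\le\ell$, with $R$ strictly decreasing on $[0,\pi]$ and
$\Delta>\frac12$. For every $0<\beta<\frac1{160}\sqrt{a^3/b}$ it contains at
least two chimeras, one with $\ell<\frac\pi2$ and one with $\ell>\frac\pi2$. No
chimera with $\Delta\ge\frac12$, of any shape, exists when
$\sin\beta>16b/\pi$.}\medskip

This time the parameter is $\ell$, and the normalization is $w(\ell)=1$. Let
$0\le\ell\le\ell_1<\pi$ and $0<\epsilon\le0.004$, and take
\[
 X=\{f:\ |f|\le0.04\sin x,\quad p\ge\epsilon\sin x\},\qquad
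 T=\max(\re F,\epsilon\sin x)+i\im F .
\]
On $X$ we have $|w-1|\le e^{0.08}-1$, so \eqref{holder} gives $|z-1|<0.41$. Thus
$r$ and $|Z|$ lie between $0.59$ and $1$, and $T$ is continuous with relatively
compact range, as before. Moreover,
\[
 \psi(0)^2\le2\int_0^\ell p\le0.16\sin^2\tfrac\ell2,\qquad
 [1-r(\pi)]^2\le2\int_\ell^\pi p\le0.16\cos^2\tfrac\ell2 .
\]
The total variation $V$ of $\gamma$ on $[0,\pi]$ therefore satisfies
$V\le\psi(0)+\int_0^\pi|q|\le0.48$, and that of $z$ is at most
$0.4\sqrt2+0.08<0.65$. By \eqref{K}, $|F|\le0.036\sin x$. So $T$ preserves $X$,
and has a compact connected set of fixed points covering $[0,\ell_1]$.

To remove the cutoff, we compare the phase variation $V$ with the depth of the
drifting region, measured by
\[
 d=\int_0^\pi(-r')\sin y\,dy=\int_0^\pi r\cos y\,dy .
\]
With $\chi=\gamma(y)-\arg Z(x)$, Eq.~\eqref{K} reads
\[
 |Z|F=\int_0^\pi K(x,y)\,e^{i\chi}(-r'-ir\gamma')\,dy .
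\]
Because $\arg Z(x)$ lies in the range of $\gamma$, the angle $\chi$ vanishes at
some $y$. Hence $|\chi|\le V$ and $\int_0^\pi|\chi\gamma'|\,dy\le V^2/2$. Taking
real and imaginary parts and using \eqref{broad}, we find
\begin{gather}
 \bigl(ad\cos V-\tfrac12bV^2\bigr)\sin x\le\pi|Z|\re F
 \le bd+\tfrac12bV^2\sin x,\label{reF}\\
 \pi|Z|\,|\im F|\le1.4\,bV\sin x .\label{imF}
\end{gather}
At a fixed point, \eqref{imF} gives $\int_0^\pi|q|\le0.16V$, and so
$\psi(0)\ge0.84V$. The upper bound in \eqref{reF} then gives
\[
 0.352V^2\le\tfrac12\psi(0)^2\le\int_0^\pi p\le1.7bd+0.054V^2+2\epsilon .
\]
Consequently
\begin{equation}\label{Vd}
 V^2\le6bd+7\epsilon,\qquad \int_0^\pi p\le2.1bd+3\epsilon .
\end{equation}
Inserting this into the lower bound, with $\cos V>0.88$ and $b^2\le a/10$, we
obtain
\begin{equation}\label{lower}
 \pi|Z|\re F\ge(0.58ad-0.35\epsilon)\sin x .
\end{equation}

Once again the square root keeps $d$ from being too small. On $(\ell,\pi)$ we
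have $-r'=rp/\sqrt{1-\rho^2}$ and $1-\rho^2\le2\int_0^\pi p$. So whenever
$p\ge c\sin x$,
\begin{equation}\label{depth}
 d\sqrt{4.2bd+6\epsilon}\ge0.59\,c\,S(\ell),\qquad
 S(\ell)=\int_\ell^\pi\sin^2y\,dy .
\end{equation}
The choice $c=\epsilon$ shows that $d/\epsilon\to\infty$ as $\epsilon\to0$,
uniformly over fixed points with $\ell\le\ell_1$. Take $\epsilon$ so small that
$ad\ge2\pi\epsilon$. Then \eqref{lower} gives
$\re F\ge(ad/2\pi)\sin x\ge\epsilon\sin x$, and the cutoff is inactive. Now that
$f=F$, the derivation of \eqref{Vd} and \eqref{depth} holds with $\epsilon=0$.
Taking $c=ad/2\pi$, we conclude that
\begin{equation}\label{final}
 p\ge\frac{ad}{2\pi}\sin x,\qquad \sqrt{bd}\ge\frac{aS(\ell)}{22}.
\end{equation}

Let $\ell_1\to\pi$. The connected sets just constructed lie in one compact set,
so a subsequence converges in the Hausdorff metric. The limit is a compact
connected set of solutions that covers $0\le\ell\le\pi$ and still obeys
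\eqref{final}. On it, $\Delta=|Z(\ell)|\ge0.59$. For $0<\ell<\pi$, \eqref{final}
shows that the solutions are chimeras of the stated shape. At $\ell=0$ we have
$0.84V\le\psi(0)=0$, so they are threshold states. At $\ell=\pi$ we have $d=0$,
so \eqref{Vd} with $\epsilon=0$ gives $w\equiv1$.

Thus $\beta$ vanishes at both ends. At $\ell=\frac\pi2$, on the other hand,
\eqref{final} gives $\sqrt{bd}\ge\pi a/88$, and
$\rho^2-1\ge2\log\rho\ge(ad/\pi)\cos x$ on the locked arc. By \eqref{beta},
\[
 \tan\beta\ge\frac1\pi\sqrt{\frac{ad}{\pi}}\ge\frac{\sqrt{a^3/b}}{88\sqrt\pi},
\]
which implies $\beta>\beta_1=\frac1{160}\sqrt{a^3/b}$. The function equal to
$\min(\beta,\beta_1)$ for $\ell\le\frac\pi2$ and to $\beta_1$ elsewhere is
therefore continuous on our connected set. So each $\beta\in(0,\beta_1)$ is
attained with $\ell<\frac\pi2$. The same argument works for $\ell>\frac\pi2$.

For the last assertion, take any chimera and rotate it so that $w(x_0)=1$ at
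some point. Let $D=\|z-1\|>0$ and
$\vartheta=\sup_y\int_{-\pi}^\pi|G(x-y)-G(x+y)|\,dx$. From
\[
 \mu[w(x)-1]=\int_{-\pi}^\pi[G(x-y)-G(x_0-y)]\,[z(y)-1]\,dy
\]
and \eqref{holder}, we get $D^2\le2\vartheta D/\Delta$. Also $\mu=Z(x_0)$, so
$\sin\beta\le|1-\mu|\le D$. Hence every chimera, for every kernel, satisfies
\begin{equation}\label{necessary}
 \Delta\sin\beta\le2\vartheta .
\end{equation}
Under \eqref{broad}, $\vartheta=2\sup_y\int_0^\pi K\,dx\le4b/\pi$, and Theorem 2
follows. When $a\asymp b$, its two bounds on $\beta$ have the same order, as in
the wedge that Abrams and Strogatz computed for the cosine kernel \cite{as04}.

For that kernel, the end of the branch near synchrony can also be constructed
far from global coupling.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $G=(1+A\cos x)/2\pi$ with
$0<A<1$. For every sufficiently small $\beta>0$ there is a classical chimera
besides that of Theorem 1. It has a single drifting arc, of width
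$\asymp\sqrt\beta$, and tends to the in-phase state as $\beta\to0$.}\medskip

As in Ref.~\cite{as04}, we seek $w=w_0+w_1\cos x$. Denoting spatial averages by
angular brackets, Eq.~\eqref{sc} becomes $\mu=\avg z/w_0$ together with
\[
 E\equiv A\avg{z\cos x}/w_1-\avg z/w_0=0 .
\]
Choose the parametrization
\[
 w=\sqrt{1-\tau^2}-i\tau u,\qquad u=1+k(\cos x-\cos\ell),
\]
with $k,\tau>0$. Then $\rho^2-1=\tau^2(u^2-1)$, so the locked set is
$|x|\le\ell$ as long as $u>0$. Let $U=u-i\sqrt{1-u^2}$, which satisfies
$U^2=2uU-1$. Uniformly for bounded $u$,
$z=1-i\tau U-\frac12\tau^2U^2+O(\tau^3)$. Therefore
\begin{gather*}
 \mu=1-i\tau\avg{U-u}+O(\tau^2),\qquad
 E=E_0-i\tau B+O(\tau^2),\\
 E_0=\frac Ak\avg{U\cos x}-1,\qquad
 B=\frac A{2k}\avg{U^2\cos x}-\avg{U-u}.
\end{gather*}

At $\ell=\pi$, $U=u+\sqrt{u^2-1}$ is real, and integration by parts gives
\[
 E_0=A\avg{\Bigl(1+\frac u{\sqrt{u^2-1}}\Bigr)\sin^2x}-1 .
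\]
This decreases strictly from $+\infty$ to $A-1$ as $k$ runs over $(0,\infty)$.
Because $A<1$, it has a unique zero $k_*$. There, using $U^2=2uU-1$ and
$u=\avg u+k\cos x$,
\[
 B=\avg{u-\sqrt{u^2-1}}+A\avg{U\cos^2x}>0 .
\]
Choose $\delta$, and then $\delta'<\frac\pi2$, so small that $u$, $\re B$, and
$\re\avg{U-u}$ are positive on the rectangle $|k-k_*|\le\delta$,
$\pi-\delta'\le\ell\le\pi$, and $\re E_0$ has opposite signs on the sides
$k=k_*\pm\delta$. On this rectangle
\[
 \im E_0=-\frac A{\pi k}\int_\ell^\pi\sqrt{1-u^2}\,\cos x\,dx
 \asymp(\pi-\ell)^2 .
\]
Now let $\beta/C\le\tau\le C\beta$, with $C$ large and then $\beta$ small. The
three functions $\re E$, $\im E$, and $\beta+\arg\mu$ have opposite signs on
opposite faces of the resulting box, in the directions $k$, $\ell$, and $\tau$
respectively. Continuous functions with this property have a common zero, by the
Poincar\'e--Miranda theorem \cite{miranda}. At that zero,
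$\im E_0=\tau\re B+O(\tau^2)\asymp\beta$. So $\pi-\ell\asymp\sqrt\beta$ and
$w=1+O(\beta)$, which proves Theorem 3.

Our results concern the existence of stationary states in the continuum limit.
We have not proved that any of them is stable, and numerical work shows that
some single-headed chimeras are not \cite{sop}. On finite rings even the
apparently stable ones can be long transients \cite{wo}. The number $\beta_0$
comes from compactness and is not explicit. Nor have we shown that the branch in
Theorem 2 is a smooth curve with a single fold, or that the two chimeras of the
cosine kernel remain connected for $\frac1{10}<A<1$, as the computations of
Ref.~\cite{as04} indicate.

On a torus, a pattern that depends on one coordinate obeys \eqref{sc} with the
kernel integrated over the other coordinates. Theorem 1 therefore yields striped
chimeras whenever that reduced kernel meets its hypotheses. The spots that
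accompany the stripes \cite{torus} require a new argument. They too are local
patches of coherence or drift, and perhaps the same square root keeps them from
fading into uniformity.

\end{document}
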